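\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Learning the Hall conductance of a gapped ground state in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a quantum algorithm that determines the Hall conductance of an interacting lattice system from copies of its ground state. The Hamiltonian is unknown. It is only assumed to conserve charge and to have range $R$ and gap $\gamma$. Accuracy $\varepsilon$ is reached in time $2^{O(R^2)}\,\mathrm{poly}(1/\gamma,1/\varepsilon)$. At fixed range this is polynomial in the inverse gap, whereas tomography is exponential. This answers, for quantum Hall phases, a question of Schuster, Kufel, Yao and Huang on recognizing the phases of constant-local Hamiltonians. We also prove that the dependence on $R$ is optimal. The key step is an inequality showing that a trial Hamiltonian either gives the right conductance or reveals a direction in which it can be improved.
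\end{abstract}

\maketitle

\section{Setup and Results}

\subsection{Preamble}
The Hall conductance is defined as a response coefficient, and hence in terms of a Hamiltonian. In a gapped system it is nevertheless a property of the ground state. It is the expectation value of a quasi-local observable \cite{HM,BBDF18}, and it does not depend on which gapped parent Hamiltonian is used to build that observable \cite{KS}. It should therefore be possible to read it off from copies of the state. The question is at what cost.

For phases of matter in general, the cost is prohibitive. Schuster, Haferkamp and Huang \cite{SHH} showed that recognizing topological order is computationally hard. Schuster, Kufel, Yao and Huang \cite{SKYH} proved that symmetry breaking and symmetry protected phases of discrete groups require a time that is exponential in the range of correlations. The hard states in both works have parent Hamiltonians whose interaction range grows with the range of correlations. The authors of \cite{SKYH} single out, as the central question left open, the complexity of phase recognition for ground states of \emph{constant-local} Hamiltonians. As they point out, the known general algorithms scale like tomography of a patch as large as the range of correlations.

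Several formulas for the Hall conductance of a single wave function are available. Those of \cite{DCHB,Cian} involve swap operators on large regions, and that of \cite{FSV} involves the logarithm of a reduced density matrix. None of them comes with a polynomial bound on the number of copies. The recent algorithm of \cite{Imamura} estimates Chern numbers efficiently, but it needs access to the Hamiltonian. One could also try to learn the Hamiltonian first. The methods of \cite{QR,BAL} produce a Hamiltonian for which the state is stationary. There may be many of these, and they need not have the state as a gapped ground state.

In this paper we show that for Hamiltonians of constant range, the Hall conductance can be learned in a time polynomial in the inverse gap. No further assumption is needed. In particular the system may be strongly interacting, inhomogeneous or topologically ordered. We also show that the cost is exponential in the square of the range, even when the gap is fixed. So it is indeed the locality of the Hamiltonian that makes the problem tractable.

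The proof uses quasi-adiabatic continuation \cite{HW,BMNS}, the dressed charge of \cite{BBDF20}, and the localization of the Hall conductance at the crossing of two cuts \cite{BBDF18,KS}. Equilibrium inequalities have been used before as linear constraints on an unknown Hamiltonian \cite{Art}, and so have test operators filtered by a trial dynamics \cite{CAN}, in both cases to learn the Hamiltonian of a Gibbs state. In our setting the Hamiltonian is not determined by the state, and we do not try to recover it.

\subsection{Quantum lattice systems}
Each site of $\bbZ^2$ carries the Hilbert space $\mathbb{C}^D$ and a known charge $Q_x$. The charge is diagonal in the standard basis, with integer eigenvalues of modulus at most $D$. For a finite set $Z$ we write $Q_Z=\sum_{x\in Z}Q_x$. Distances are measured in the maximum norm $|\cdot|$. The constants $C,c>0$ depend only on $D$ unless stated otherwise, and they may change from line to line.

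Let $R\geq2$ and let $B_x=x+\{0,\dots,R-1\}^2$. We call a family $h=(h_x)_{x\in\bbZ^2}$ of self-adjoint operators an \emph{admissible interaction} if
\begin{equation}\label{admissible}
\supp h_x\subset B_x,\qquad \|h_x\|\leq1,\qquad [h_x,Q_{B_x}]=0 .
\end{equation}
For local $A$ we write $[H,A]=\sum_x[h_x,A]$, and $\tau_t$ is the dynamics generated by $\iu[H,\cdot]$. Given a state $\omega$, we let $\Var(A)=\omega(A^*A)-|\omega(A)|^2$.

\begin{assumption}[Gap]\label{gap}
There is an admissible interaction $h$ such that
\begin{equation*}
\omega(A^*[H,A])\geq\gamma\Var(A)
\end{equation*}
for all local $A$, where $0<\gamma\leq1$.
\end{assumption}

This is the usual bulk gap condition. It says that $\omega$ is a ground state, and that in the GNS representation the ground state vector is non-degenerate and separated by at least $\gamma$ from the rest of the spectrum. We denote the set of such states by $\mathcal{S}(D,R,\gamma)$. The learner knows $D,R,\gamma$ and the charges, but not $h$.

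\medskip
\noindent\textbf{Remark.} The sites may also carry fermionic modes. In that case $\omega$, $h_x$, $Q_x$ and $A$ are even, the standard basis is the occupation number basis, and copies of the state are supplied in the Jordan--Wigner encoding. All operators in the proofs are then even, and the locality estimates that we use hold for even operators \cite{NSY}.

\subsection{The Hall conductance}
Let $w$ be the even probability density of \cite{BMNS}, whose Fourier transform is supported in $[-\gamma,\gamma]$. It has the form $w(t)=\gamma w_1(\gamma t)$ with $w_1(t)\leq Ce^{-c\sqrt{|t|}}$. We set
\begin{equation}\label{W}
W(t)=-\sgn(t)\int_{|t|}^\infty w(t')\,\dd t' .
\end{equation}
Let $\Pi_j=\{z\in\bbZ^2:z_j\geq0\}$ for $j=1,2$. The current carried by $h_x$ into this half-plane is $J_{j,x}=\iu[h_x,Q_{\Pi_j\cap B_x}]$. It vanishes unless $B_x$ straddles the boundary of $\Pi_j$. The Hall conductance is
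\begin{equation}\label{sigma}
\sigma=\iu\sum_{x,y}\omega\big([K_{1,x},K_{2,y}]\big),\qquad K_{j,x}=\int W(t)\,\tau_t(J_{j,x})\,\dd t .
\end{equation}
This is the infinite volume form of the adiabatic curvature of \cite{HM,BBDF18}. It agrees with Kubo's formula up to the choice of orientation, it depends only on $\omega$, and it is constant on gapped phases, see \cite{KS}. In units of $e^2/h$ the conductance is $2\pi\sigma$.

\subsection{Trial Hamiltonians}\label{sec:trial}
Let $m\geq1$ be an integer, which will control the accuracy, and let
\begin{equation}\label{ell}
\ell=\lceil C_0R^3m^2/\gamma\rceil
\end{equation}
for a large enough numerical constant $C_0$. We write $\err$ for any number or operator whose norm is at most $C\ell^C2^{-m}$. Since $R$, $m$ and $1/\gamma$ are at most $\ell$, polynomial factors in these parameters can be absorbed in $\err$. We use the following subsets of $\bbZ^2$:
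\begin{equation*}
X=[0,2\ell)\times[-\ell,\ell),\quad Y=[-\ell,\ell)\times[0,2\ell),\quad \Lambda_0=[-\ell/2,\ell/2]^2,\quad \Lambda=[-3\ell,3\ell]^2 .
\end{equation*}
The boundaries of the squares $X$ and $Y$ cross twice, at the origin and at $(\ell,\ell)$. Only the first crossing lies in $\Lambda_0$. For an admissible interaction $u$ and $Z\in\{X,Y\}$ we split the current into $Z$ accordingly:
\begin{equation*}
J_Z^{\inn}(u)=\sum_{x\in\Lambda_0}\iu[u_x,Q_Z],\qquad J_Z^{\out}(u)=\sum_{x\notin\Lambda_0}\iu[u_x,Q_Z].
\end{equation*}

Let $\caV$ be the real vector space of families $u=(u_x)_{x\in\Lambda}$, where $u_x$ is self-adjoint, is supported in $B_x$ and commutes with $Q_{B_x}$. The \emph{trial interactions} form the convex subset $\caG$ on which $\|u_x\|\leq1$ for all $x$. Extended by zero, they are admissible. The restriction $h^\Lambda$ of the unknown interaction belongs to $\caG$.

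For $g\in\caG$, let $G=\sum_{x\in\Lambda}g_x$ and $\alpha_t(O)=e^{\iu tG}Oe^{-\iu tG}$. Let $f$ be the centred Gaussian density of standard deviation $s=2\sqrt m/\gamma$, and let $F$ be obtained from $f$ as $W$ is obtained from $w$ in \eqref{W}. We define the self-adjoint operators
\begin{equation}\label{MA}
M^{\sharp}=\int F(t)\,\alpha_t\big(J_X^\sharp(g)\big)\,\dd t,\qquad A_k=\gamma^{-k}\int f^{(k)}(t)\,\alpha_t(Q_X)\,\dd t ,
\end{equation}
for $\sharp\in\{\inn,\out\}$ and $0\leq k\leq m$. They depend on $g$ and are supported in $[-4\ell,4\ell]^2$. From them we form a number $S(g)$ and a linear functional $L_g$ on $\caV$:
\begin{equation}\label{SL}
S(g)=\iu\,\omega\big([M^{\inn},Q_Y]\big),\qquad L_g(u)=\frac12\sum_{k=0}^{m-1}\sum_{x\in\Lambda}\omega\big([A_k,[u_x,A_k]]\big).
\end{equation}
Both are real. Neither refers to $h$, so both can be measured on copies of $\omega$.

\subsection{Results}
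The algorithm rests on the following two inequalities. We emphasize that $g$ is arbitrary. It need not be gapped, and $\omega$ need not be stationary for it.

\begin{prop}\label{prop:key}
Let $\omega\in\mathcal S(D,R,\gamma)$ and let $h$ be as in Assumption~\ref{gap}. For every $g\in\caG$,
\begin{align}
|S(g)-\sigma|&\leq C\ell^C\sqrt{\Var(A_0)}+\err,\label{key1}\\
\Var(A_0)&\leq\frac2\gamma\,L_g(h^\Lambda-g)+\err.\label{key2}
\end{align}
\end{prop}

The right hand side of \eqref{key2} is the regret of a linear optimization problem, which gradient ascent drives to zero on average. This gives our main result.

\begin{thm}\label{thm:main}
There is a quantum algorithm with the following property. Let $\varepsilon,\beta\in(0,1/2)$ and $\omega\in\mathcal S(D,R,\gamma)$. The algorithm receives copies of the restriction of $\omega$ to a square of side at most
\begin{equation*}
CR^3\gamma^{-1}\log^2\big(R/(\gamma\varepsilon)\big).
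\end{equation*}
With probability at least $1-\beta$, it outputs a number $\hat\sigma$ such that $|\hat\sigma-\sigma|\leq\varepsilon$. The number of copies, of gates and of classical operations is at most
\begin{equation*}
2^{CR^2}(\gamma\varepsilon)^{-C}\log(1/\beta).
\end{equation*}
The copies are measured one at a time, with only classical memory in between.
\end{thm}

If $2\pi\sigma$ is known to be a fraction with denominator at most $q$, then any $\varepsilon<1/(4\pi q^2)$ determines it exactly. This includes invertible phases, where $q=1$ \cite{KS}. In particular, the algorithm distinguishes integer and fractional quantum Hall states from trivial ones.

The factor $2^{CR^2}$ cannot be improved, except for the value of $C$.

\begin{thm}\label{thm:lower}
Suppose that $\mathcal S(D,R_0,\gamma)$ contains a state with Hall conductance $\sigma\neq0$, and let $D'=2^{\lceil\log_2D\rceil}D$, the additional degrees of freedom being neutral. Consider any measurement on $k$ copies of the square $[-L,L]^2$, $L\geq1$, that returns the correct sign with probability at least $2/3$ for every state in $\mathcal S(D',R,\gamma/2)$ with Hall conductance $\pm\sigma$. If $R$ is large enough, depending on $D$ and $R_0$, then
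\begin{equation*}
kL\geq2^{cR^2}.
\end{equation*}
\end{thm}

The Haldane model \cite{Haldane} satisfies the hypothesis. The bound is information-theoretic and allows collective measurements. It is not covered by \cite{SKYH}, whose shallow symmetric pseudorandom unitaries require a discrete symmetry.

\subsection{The scope of Assumption~\ref{gap}}
The assumption is made in infinite volume, so it is compatible with topological order and the associated degeneracy on a torus. Charge conservation of the parent Hamiltonian is no restriction if $\omega$ is invariant under the global $U(1)$ action. Indeed, the inequality in Assumption~\ref{gap} is then preserved when $h$ is averaged over this action.

Our scaling parameter is the inverse gap. At fixed $R$ it bounds the correlation length up to a constant \cite{HK}, and it sets the size of the patch on which tomography would have to be performed. We make no claim about states that have a short correlation length although all their parent Hamiltonians of range $R$ have a very small gap. Nor do we address invariants other than the Hall conductance. In particular, the proof uses the generator of the symmetry, and it does not settle the question of \cite{SKYH} for discrete groups.

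\section{Preliminaries}

\subsection{Lieb--Robinson bounds and filtered operators}
We need the Lieb--Robinson bound \cite{LR,NSY} with its dependence on $R$. Each block $B_x$ meets at most $4R^2$ blocks, and a chain of $n$ overlapping blocks spans a distance of at most $nR$. For the dynamics $\tau_t$ of any admissible interaction, the usual series expansion therefore gives
\begin{equation}\label{LR}
\|[\tau_t(O),O']\|\leq C\,|\supp O|\,\|O\|\|O'\|\,e^{(v|t|-d)/R},\qquad v=8eR^3,
\end{equation}
where $d>0$ is the distance between the supports of $O$ and $O'$. Applying the conditional expectation onto the $r$-neighbourhood of $\supp O$, one obtains an operator supported there that approximates $\tau_t(O)$ up to $C|\supp O|\,\|O\|e^{(v|t|-r)/R}$.

Next we collect bounds on the kernels. We have $\|W\|_1\leq C/\gamma$, $\|F\|_1\leq s$ and
\begin{equation}\label{tails}
\int_{|t|>T}|W|\leq C\gamma^{-1}e^{-c\sqrt{\gamma T}},\qquad \int_{|t|>T}|F|\leq Cs\,e^{-T^2/(2s^2)} .
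\end{equation}
Moreover $f^{(k)}(t)=(-s)^{-k}\mathrm{He}_k(t/s)f(t)$, where the Hermite polynomial $\mathrm{He}_k$ has second moment $k!$ under the standard Gaussian law. For $k\leq m$ we have $\sqrt{k!}\,(\gamma s)^{-k}\leq2^{-k}$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{hermite}
\gamma^{-k}\|f^{(k)}\|_1\leq2^{-k},\qquad \gamma^{-k}\int_{|t|>T}|f^{(k)}|\leq\sqrt2\,e^{-T^2/(4s^2)} .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\kappa$ be one of the kernels $W$, $F$ or $\gamma^{-k}f^{(k)}$ with $k\leq m$. Let $\tau'_t$ be the dynamics of any admissible interaction, and suppose that $\|O\|$ and $|\supp O|$ are at most $C\ell^C$. Then $\int\kappa(t)\tau'_t(O)\,\dd t$ differs by $\err$ from an operator supported within distance $\ell/8$ of $\supp O$.
\end{lemma}

\begin{proof}
Let $T=\ell/(16v)$, so that $\gamma T\geq C_0m^2/(128e)$. If $C_0$ is large, the times $|t|>T$ contribute $\err$, by \eqref{tails} and \eqref{hermite}. For $|t|\leq T$ we use the approximation stated after \eqref{LR} with $r=\ell/8$. The exponent is then at most $-\ell/(16R)\leq-m$.
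\end{proof}

\subsection{Dressed charges}
As distributions, $W'=w-\delta$ and $F'=f-\delta$. Integration by parts gives
\begin{equation}\label{trialdress}
M^{\inn}+M^{\out}=\int F(t)\,\frac{\dd}{\dd t}\alpha_t(Q_X)\,\dd t=Q_X-A_0 .
\end{equation}
The counterparts of $M^\sharp$ for the true interaction are
\begin{equation*}
K_Z^\sharp=\int W(t)\,\tau_t\big(J_Z^\sharp(h)\big)\,\dd t,\qquad Z\in\{X,Y\}.
\end{equation*}
The same computation shows that $Q_Z-K_Z^{\inn}-K_Z^{\out}=\int w(t)\tau_t(Q_Z)\,\dd t$. This is the dressed charge of \cite{BBDF20}. By the gap and the support of the Fourier transform of $w$, it has the GNS ground state vector as an eigenvector. It is self-adjoint, and hence
\begin{equation}\label{dress}
\omega([O,Q_Z])=\omega\big([O,K_Z^{\inn}+K_Z^{\out}]\big)
\end{equation}
for every quasi-local $O$.

\begin{lemma}\label{lem:corner}
We have $\sigma=\iu\,\omega([K_X^{\inn},K_Y^{\inn}])+\err$. Moreover, for every $g\in\caG$, each of the commutators
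\begin{equation*}
[M^{\inn},K_Y^{\out}],\qquad [M^{\out},K_Y^{\inn}],\qquad [K_X^{\out},K_Y^{\inn}]
\end{equation*}
is $\err$.
\end{lemma}

\begin{proof}
We may assume that $\ell\geq12R$. If $x\in\Lambda_0$, then $B_x\cap X=B_x\cap\Pi_1$ and $B_x\cap Y=B_x\cap\Pi_2$. Hence $\iu\,\omega([K_X^{\inn},K_Y^{\inn}])$ is the part of the sum \eqref{sigma} in which $x,y\in\Lambda_0$.

Consider the remaining terms. For $r>\ell/2$ there are at most $CR^2r$ non-zero terms with $\max(|x|,|y|)=r$. They have $|x_1|<R$ and $|y_2|<R$, so $B_x$ and $B_y$ are at distance at least $r/2$. We use \eqref{LR} when both time variables are at most $r/(8v)$ in modulus, and \eqref{tails} otherwise. This bounds each term by $C\ell^C\exp(-c\sqrt{\gamma r/R^3})$. By \eqref{ell}, the sum over $r>\ell/2$ is $\err$. This proves the first claim.

For the second claim, note that by charge conservation only blocks that straddle the boundary of $Z$ contribute to $J_Z^\sharp(u)$. Thus $J_X^{\inn}(u)$ is supported in $\{|z_1|<R,\ |z_2|\leq\ell/2+R\}$. A block $B_y$ that contributes to $J_Y^{\out}(u')$ is of one of three kinds:
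\begin{itemize}
\item It straddles the bottom side of $Y$. Then $|y_1|>\ell/2$, so it lies in $\{|z_1|>\ell/2-R\}$.
\item It straddles a vertical side of $Y$, and lies in $\{|z_1|\geq\ell-R\}$.
\item It straddles the top side of $Y$, and lies in $\{z_2\geq2\ell-R\}$.
\end{itemize}
The two currents are therefore supported at distance at least $\ell/2-2R\geq\ell/3$ from each other. Exchanging the coordinates, the same is true of $J_Y^{\inn}(u)$ and $J_X^{\out}(u')$. By Lemma~\ref{lem:local}, the two operators in each commutator are within $\err$ of operators with disjoint supports. Their norms are at most $C\ell^C$, and the claim follows.
\end{proof}

\subsection{Random unitaries}
The next two results are needed only for Theorem~\ref{thm:lower}.

\begin{lemma}[{\cite[Theorem 1]{SHH}}]\label{lem:design}
Arrange $n$ qubits in a line of patches of $\xi$ qubits each. Let $V$ be the two-layer brickwork circuit of independent Haar unitaries on pairs of adjacent patches. If $\delta\leq1$ and $\xi\geq\log_2(nk^2/\delta)$, then the channel $\mathbb E\,V^{\otimes k}(\cdot)V^{*\otimes k}$ is within $2\delta$, in diamond norm, of the same channel for a Haar unitary on all $n$ qubits.
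\end{lemma}

\begin{lemma}[Decoupling, see \cite{DBWR}]\label{lem:decouple}
Let $\rho$ be a state on $\mathsf{SAB}$, where the three factors have dimensions $d_{\mathsf S},d_{\mathsf A},d_{\mathsf B}$. If $V$ is a Haar unitary on $\mathsf{AB}$, then
\begin{equation*}
\mathbb E\,\big\|\Tr_{\mathsf B}(V\rho V^*)-\rho_{\mathsf S}\otimes\mathbb I/d_{\mathsf A}\big\|_1\leq(2d_{\mathsf S}d_{\mathsf A}/d_{\mathsf B})^{1/2}.
\end{equation*}
\end{lemma}

\section{Proofs}

We first describe the mechanism. If $h$ were known, one would measure the commutator in Lemma~\ref{lem:corner}. The Hamiltonian enters there only by providing operators, located along the boundary of $X$, that act on the ground state in the same way as $Q_X$. Any other operators with this property give the same value at the corner. By \eqref{trialdress}, a trial Hamiltonian provides such operators as soon as $A_0$ has a small variance. This is \eqref{key1}.

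Suppose now that the variance is not small. The operator $A_0$ oscillates slowly under the trial dynamics, and yet it excites $\omega$. The true Hamiltonian charges an energy of at least $\gamma$ for every excitation. So the energy of this excitation, which is linear in the interaction, tells $g$ and $h$ apart. There is one difficulty. Since $\omega$ is not stationary for $G$, slow oscillation does not directly imply a low energy relative to the variance. We therefore test the successive time derivatives $A_k$ as well. They decay geometrically in norm, and the resulting inequalities telescope. This is \eqref{key2}.

\subsection{The two inequalities}
We shall use the uncertainty relation
\begin{equation}\label{robertson}
|\omega([O,O'])|\leq2\sqrt{\Var(O)\Var(O')},
\end{equation}
valid for self-adjoint $O,O'$ in any state.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use \eqref{dress} for $Z=Y$, then the first two commutator bounds of Lemma~\ref{lem:corner}, and then \eqref{trialdress}:
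\begin{align*}
S(g)&=\iu\,\omega\big([M^{\inn},K_Y^{\inn}+K_Y^{\out}]\big)\\
&=\iu\,\omega\big([M^{\inn}+M^{\out},K_Y^{\inn}]\big)+\err\\
&=\iu\,\omega\big([Q_X,K_Y^{\inn}]\big)-\iu\,\omega\big([A_0,K_Y^{\inn}]\big)+\err .
\end{align*}
The first term does not depend on $g$. By \eqref{dress} for $Z=X$ and Lemma~\ref{lem:corner}, it equals
\begin{equation*}
\iu\,\omega\big([K_X^{\inn}+K_X^{\out},K_Y^{\inn}]\big)=\sigma+\err .
\end{equation*}
By \eqref{robertson}, the second term is at most $2\|K_Y^{\inn}\|\sqrt{\Var(A_0)}$ in modulus. Since $\|K_Y^{\inn}\|\leq C\ell^C$, this proves \eqref{key1}.

We turn to \eqref{key2}, and write $\Delta_k=\sqrt{\Var(A_k)}$. The operator $A_k$ is local and self-adjoint, so Assumption~\ref{gap} gives
\begin{equation*}
\frac12\sum_{x\in\bbZ^2}\omega\big([A_k,[h_x,A_k]]\big)=\omega(A_k[H,A_k])\geq\gamma\Delta_k^2 .
\end{equation*}
At most $C\ell^2$ terms with $x\notin\Lambda$ are non-zero. For each of them, $B_x$ is at distance at least $\ell-R$ from $X$, so that $[h_x,A_k]=\err$ by Lemma~\ref{lem:local}. Summing over $k$, we obtain
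\begin{equation}\label{Lh}
L_g(h^\Lambda)\geq\gamma\sum_{k=0}^{m-1}\Delta_k^2-\err .
\end{equation}

For the trial Hamiltonian, integration by parts in \eqref{MA} gives the exact identity
\begin{equation*}
\iu[G,A_k]=-\gamma A_{k+1}\qquad(0\leq k<m).
\end{equation*}
Together with \eqref{robertson}, this yields
\begin{equation}\label{Lg}
L_g(g)=\frac{\iu\gamma}2\sum_{k=0}^{m-1}\omega([A_k,A_{k+1}])\leq\gamma\sum_{k=0}^{m-1}\Delta_k\Delta_{k+1}\leq\frac\gamma2\sum_{k=0}^{m-1}\big(\Delta_k^2+\Delta_{k+1}^2\big).
\end{equation}
Subtracting \eqref{Lg} from \eqref{Lh}, the sum telescopes:
\begin{equation*}
L_g(h^\Lambda-g)\geq\frac\gamma2\big(\Delta_0^2-\Delta_m^2\big)-\err .
\end{equation*}
Finally, $\Delta_m\leq\|A_m\|\leq2^{-m}\|Q_X\|=\err$ by \eqref{hermite}. This proves \eqref{key2}.
\end{proof}

\subsection{The algorithm}
We equip $\caV$ with the inner product $\langle u,u'\rangle=\sum_{x\in\Lambda}\mathrm{tr}(u_xu'_x)$, where $\mathrm{tr}$ is the normalized trace, and write $\|\cdot\|_2$ for its norm. The nearest point projection $\mathsf{proj}$ onto $\caG$ clips the eigenvalues of each $u_x$ to $[-1,1]$. This operation preserves charge conservation. We fix an orthonormal basis $(e_a)$ of $\caV$ in which each element has a single non-zero component. Let
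\begin{equation*}
P=2^{CR^2}\ell^C,
\end{equation*}
with $C$ so large that $P/2$ bounds the dimension of $\caV$, the diameter of $\caG$, the operator norms of the $e_a$, and the norm of $L_g$ for all $g\in\caG$.

\begin{lemma}\label{lem:measure}
Let $g\in\caG$ and $\eta,\beta\in(0,1/2)$. Each of the numbers $S(g)$ and $L_g(e_a)$ can be estimated to within $\eta$, with failure probability at most $\beta$, using $(P/\eta)^C\log(1/\beta)$ copies, gates and classical operations. Each copy is measured on its own.
\end{lemma}

\begin{proof}
Insert \eqref{MA} in \eqref{SL}, expand the commutators, and write $Q_X$, $Q_Y$ and $J_X^{\inn}(g)$ as sums of their local terms. The number to be estimated becomes a sum of at most $P^C$ single or double time integrals. Each integrand is a product of kernels and of the expectation value of at most three operators of the form $\alpha_t(O)$. Here $O$ is self-adjoint, is supported in a block and has norm at most $P^C$. Such an $O$ equals $\|O\|(U+U^*)/2$ for a unitary $U$ on the same block.

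We cut off the integrals at $|t|=Cs\sqrt{\log(P/\eta)}$ and replace them by Riemann sums. The kernels have total variation at most $C$, and the time derivatives of the expectation values are bounded by $P^C$. By \eqref{tails} and \eqref{hermite}, $(P/\eta)^C$ nodes therefore suffice for an error of $\eta/3$. We arrive at an expression
\begin{equation*}
\mathrm{Re}\sum_jc_j\,\omega(U_j),\qquad \sum_j|c_j|\leq P^C,
\end{equation*}
with $(P/\eta)^C$ computable coefficients. Each $U_j$ is a product of a bounded number of block unitaries and of evolutions $e^{\pm\iu tG}$. Since $G$ is known, Trotter's formula \cite{Lloyd} implements the controlled $U_j$ with $(P/\eta)^C$ gates, at the price of a further total error of $\eta/3$.

We now draw $j$ with probability proportional to $|c_j|$ and apply the Hadamard test for $(c_j/|c_j|)U_j$ to a fresh copy. The outcome $\pm1$, multiplied by $\sum_j|c_j|$, is an unbiased estimate of the last expression and is bounded by $P^C$. Hoeffding's inequality concludes the proof.
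\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is online gradient ascent \cite{Zinkevich}. Let $N\geq5$ be an integer, $\eta=N^{-1/2}$ and $g^{(1)}=0$. For $n=1,\dots,N$ it does the following.
\begin{enumerate}
\item Measure a number $\hat S_n$ such that $|\hat S_n-S(g^{(n)})|\leq\eta$.
\item Measure a vector $b_n\in\caV$ such that $|\langle b_n,u\rangle-L_{g^{(n)}}(u)|\leq\eta\|u\|_2$ for all $u\in\caV$.
\item Set $g^{(n+1)}=\mathsf{proj}(g^{(n)}+\eta b_n)$.
\end{enumerate}
The output is $\hat\sigma=N^{-1}\sum_n\hat S_n$.

For step (2) it suffices to estimate each $L_{g^{(n)}}(e_a)$ to within $\eta/P$. By Lemma~\ref{lem:measure} and a union bound, all estimates are correct with probability at least $1-\beta$, at a total cost of $(PN)^C\log(1/\beta)$. We assume from now on that they are. In particular $\|b_n\|_2\leq P$.

Since $h^\Lambda\in\caG$ and the projection is a contraction,
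\begin{equation*}
\|g^{(n+1)}-h^\Lambda\|_2^2\leq\|g^{(n)}-h^\Lambda\|_2^2-2\eta\,\langle b_n,h^\Lambda-g^{(n)}\rangle+\eta^2P^2 .
\end{equation*}
We sum over $n$ and use the accuracy of $b_n$. This gives
\begin{equation}\label{regret}
\frac1N\sum_{n=1}^NL_{g^{(n)}}\big(h^\Lambda-g^{(n)}\big)\leq\frac{P^2}{2\eta N}+\frac{\eta P^2}2+\eta P\leq\frac{CP^2}{\sqrt N}.
\end{equation}
If step (3) only returns a point of $\caG$ within $1/N$ of the projection, the recursion acquires an extra term of at most $3P/N$, and the final bound in \eqref{regret} still holds. Finite precision arithmetic is therefore sufficient.

By \eqref{key2} and \eqref{regret}, the average of $\Var(A_0)$ over the $N$ trial interactions is at most $CP^2/(\gamma\sqrt N)+\err$. By \eqref{key1} and the concavity of the square root,
\begin{equation*}
|\hat\sigma-\sigma|\leq P^CN^{-1/4}+C\ell^C2^{-m/2}.
\end{equation*}
In view of \eqref{ell}, the second term is at most $\varepsilon/2$ for $m=\lceil C\log(R/(\gamma\varepsilon))\rceil$ with $C$ large enough. The first term is at most $\varepsilon/2$ for $N=\lceil(2P^C/\varepsilon)^4\rceil$. All measurements take place in $[-4\ell,4\ell]^2$, and these values of $m$ and $N$ give the stated size and cost.
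\end{proof}

\subsection{The lower bound}
A state and its complex conjugate have opposite Hall conductances, but they agree on all operators that are diagonal in the standard basis. We hide the off-diagonal part in neutral ancillas. These can be scrambled without regard to charge conservation.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\omega^+\in\mathcal S(D,R_0,\gamma)$ have interaction $h$ and Hall conductance $\sigma$. Write $\bar O$ for the complex conjugate of $O$ in the standard basis, and let $\omega^-(O)=\overline{\omega^+(\bar O)}$. This state satisfies Assumption~\ref{gap} with the interaction $\bar h$. Conjugation reverses both the currents and the direction of time. Since $W$ is odd, $K_{j,x}$ is replaced by $\bar K_{j,x}$, and \eqref{sigma} shows that $\omega^-$ has Hall conductance $-\sigma$.

Add $a=\lceil\log_2D\rceil$ neutral qubits in the state $|0\rangle$ to each site. Add to $h_x$, respectively $\bar h_x$, the projection onto the orthogonal complement of $|0\cdots0\rangle$ at $x$, and divide the result by two. The extended states belong to $\mathcal S(D',R_0,\gamma/2)$, and their Hall conductances are unchanged.

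Let $b=\lfloor R/7\rfloor$, which is at least $R_0$ for large $R$, and let $\Gamma=[-L,L]^2$. Choose a square $\Gamma'\supset\Gamma$ that is tiled by patches of side $b$ and satisfies
\begin{equation*}
3|\Gamma|+4b^2\leq|\Gamma'|\leq C(L+b)^2 .
\end{equation*}
Order the patches along a snake, so that consecutive patches are adjacent. We apply two unitaries to the extended states. The first one, $U$, acts at each site of $\Gamma$ by adding the binary label of the standard basis vector to the ancillas, modulo two. The second one, $V$, is the random circuit of Lemma~\ref{lem:design} on the $n=a|\Gamma'|$ ancillas in $\Gamma'$, with $\xi=ab^2$. Call the resulting states $\omega_V^\pm$.

The unitary $VU$ commutes with every $Q_x$, and conjugation by it enlarges supports by less than $3b$. After relabelling its terms, the conjugated interaction is admissible with range $R$. Hence $\omega_V^\pm\in\mathcal S(D',R,\gamma/2)$. The currents and the dynamics in \eqref{sigma} are conjugated by the same unitary as the state, so $\omega_V^\pm$ has Hall conductance $\pm\sigma$ for every $V$.

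Let $\mathsf S$ denote the original degrees of freedom in $\Gamma$, $\mathsf A$ the ancillas in $\Gamma$, and $\mathsf B$ the ancillas in $\Gamma'\setminus\Gamma$. After $U$ is applied, the reduced state on $\mathsf S$ is the diagonal part of the original one. It is thus the same state $\rho_{\mathsf S}$ for both signs. Moreover $d_{\mathsf S}d_{\mathsf A}/d_{\mathsf B}\leq2^{-4b^2}$ by the choice of $\Gamma'$.

Let $\rho_V^\pm$ be the restriction of $\omega_V^\pm$ to $\mathsf{SA}$, and suppose that $100\,nk^2\leq2^{b^2}$. By Lemma~\ref{lem:design} with $\delta=1/100$, we may replace $V$ by a Haar unitary on $\mathsf{AB}$ in the average of $k$ copies, up to an error of $1/50$. Lemma~\ref{lem:decouple}, applied to each copy, then gives
\begin{equation*}
\big\|\mathbb E\,(\rho_V^\pm)^{\otimes k}-(\rho_{\mathsf S}\otimes\mathbb I/d_{\mathsf A})^{\otimes k}\big\|_1\leq\frac1{50}+\sqrt2\,k\,2^{-2b^2}\leq\frac16 .
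\end{equation*}
The two averaged states are therefore within $1/3$ of each other in trace norm. No measurement identifies a uniformly random sign with probability larger than $\frac12+\frac1{12}<\frac23$. This contradicts the hypothesis, so $100\,nk^2>2^{b^2}$. Since $n\leq C(L+R)^2$, it follows that $kL\geq2^{cR^2}$ for large $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Art} A.~Artymowicz, \emph{Efficient Hamiltonian learning from Gibbs states}, arXiv:2403.18061.

\bibitem{BBDF18} S.~Bachmann, A.~Bols, W.~De Roeck and M.~Fraas, \emph{Quantization of conductance in gapped interacting systems}, Ann. Henri Poincar\'e \textbf{19} (2018), 695--708.

\bibitem{BBDF20} S.~Bachmann, A.~Bols, W.~De Roeck and M.~Fraas, \emph{A many-body index for quantum charge transport}, Commun. Math. Phys. \textbf{375} (2020), 1249--1272.

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims, \emph{Automorphic equivalence within gapped phases of quantum lattice systems}, Commun. Math. Phys. \textbf{309} (2012), 835--871.

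\bibitem{BAL} E.~Bairey, I.~Arad and N.~H.~Lindner, \emph{Learning a local Hamiltonian from local measurements}, Phys. Rev. Lett. \textbf{122} (2019), 020504.

\bibitem{CAN} C.-F.~Chen, A.~Anshu and Q.~T.~Nguyen, \emph{Learning quantum Gibbs states locally and efficiently}, arXiv:2504.02706.

\bibitem{Cian} Z.-P.~Cian, H.~Dehghani, A.~Elben, B.~Vermersch, G.~Zhu, M.~Barkeshli, P.~Zoller and M.~Hafezi, \emph{Many-body Chern number from statistical correlations of randomized measurements}, Phys. Rev. Lett. \textbf{126} (2021), 050501.

\bibitem{DCHB} H.~Dehghani, Z.-P.~Cian, M.~Hafezi and M.~Barkeshli, \emph{Extraction of the many-body Chern number from a single wave function}, Phys. Rev. B \textbf{103} (2021), 075102.

\bibitem{DBWR} F.~Dupuis, M.~Berta, J.~Wullschleger and R.~Renner, \emph{One-shot decoupling}, Commun. Math. Phys. \textbf{328} (2014), 251--284.

\bibitem{FSV} R.~Fan, R.~Sahay and A.~Vishwanath, \emph{Extracting the quantum Hall conductance from a single bulk wavefunction}, arXiv:2208.11710.

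\bibitem{Haldane} F.~D.~M.~Haldane, \emph{Model for a quantum Hall effect without Landau levels}, Phys. Rev. Lett. \textbf{61} (1988), 2015--2018.

\bibitem{HK} M.~B.~Hastings and T.~Koma, \emph{Spectral gap and exponential decay of correlations}, Commun. Math. Phys. \textbf{265} (2006), 781--804.

\bibitem{HM} M.~B.~Hastings and S.~Michalakis, \emph{Quantization of Hall conductance for interacting electrons on a torus}, Commun. Math. Phys. \textbf{334} (2015), 433--471.

\bibitem{HW} M.~B.~Hastings and X.-G.~Wen, \emph{Quasiadiabatic continuation of quantum states}, Phys. Rev. B \textbf{72} (2005), 045141.

\bibitem{Imamura} S.~Imamura, S.~Ae, K.~Sakamoto, R.~Hayakawa and C.~Kiumi, \emph{Chern-number estimation: nearly optimal quantum algorithm and provable quantum speedup}, arXiv:2609.35978.

\bibitem{KS} A.~Kapustin and N.~Sopenko, \emph{Hall conductance and the statistics of flux insertions in gapped interacting lattice systems}, J. Math. Phys. \textbf{61} (2020), 101901.

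\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{Lloyd} S.~Lloyd, \emph{Universal quantum simulators}, Science \textbf{273} (1996), 1073--1078.

\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young, \emph{Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems}, Contemp. Math. \textbf{717} (2018), 93--115.

\bibitem{QR} X.-L.~Qi and D.~Ranard, \emph{Determining a local Hamiltonian from a single eigenstate}, Quantum \textbf{3} (2019), 159.

\bibitem{SHH} T.~Schuster, J.~Haferkamp and H.-Y.~Huang, \emph{Random unitaries in extremely low depth}, arXiv:2407.07754.

\bibitem{SKYH} T.~Schuster, D.~Kufel, N.~Y.~Yao and H.-Y.~Huang, \emph{Hardness of recognizing phases of matter}, arXiv:2510.08503.

\bibitem{Zinkevich} M.~Zinkevich, \emph{Online convex programming and generalized infinitesimal gradient ascent}, Proceedings of the 20th International Conference on Machine Learning (2003), 928--936.

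\end{thebibliography}

\end{document}
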